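# A Complete Identification Criterion for Total Effects in Linear Causal Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Linearity makes it possible to identify causal effects that are out of reach nonparametrically. The mixed graphs for which *all* parameters of a linear model are always identified are known, but for a *given* total effect under latent confounding the available criteria are only sufficient. We show that amenability, a notion introduced as a precondition for covariate adjustment, gives the exact answer. It is necessary and sufficient for identification in maximal ancestral graphs (MAGs) and partial ancestral graphs (PAGs). An extension of it is necessary and sufficient in acyclic directed mixed graphs (ADMGs) and in DAGs with hidden nodes, also when experimental data are available. For ADMGs we further characterize when a single entry of a joint effect is identified, and prove that deciding this is coNP-complete.

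## 1 INTRODUCTION

When does a causal graph determine the total effect of a set of treatments, if the relations are linear and some confounders are unobserved? The question goes back to the path analysis of Wright (1921). We ask for identification at every parameter value, also called global identification. This is the standard used in the nonparametric theory. It also decides whether bounded confidence sets exist (Corollary 3.7).

The nonparametric problem has been solved for known graphs (Tian and Pearl, 2002; Shpitser and Pearl, 2006), with experiments (Lee et al., 2019), and for PAGs (Jaber et al., 2019; Chen and Mooij, 2026). Under linearity these criteria remain sufficient but are no longer necessary. Drton et al. (2011) characterized the ADMGs whose entire linear parametrization is injective, but an effect can be identified when other parameters are not. Yao and Evans (2022) characterized a stronger property, identifiability by regression. Half-trek criteria give sufficient conditions for the weaker property of generic identifiability (Foygel et al., 2012; Barber et al., 2022; Sturma and Drton, 2025; Hochsprung et al., 2026). For linear models known only up to Markov equivalence, a complete answer exists when there is no latent confounding (Perković, 2020; Guo and Perković, 2022). With latent confounding, the methods of Malinsky and Spirtes (2016) and Wang et al. (2024) return only effects that are obtainable by adjustment.

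Our starting point is the generalized adjustment criterion of Perković et al. (2015). Building on van der Zander et al. (2014), they separated the choice of covariates from an obstruction located at the start of the causal paths. A graph without this obstruction is called amenable, and they showed how amenability passes between a PAG and its members. We prove that in linear models this obstruction is the only one, and we find its counterpart for ADMGs and for DAGs with hidden nodes. To our knowledge, this is the first complete criterion for a given total effect in linear models, for each of these four classes.

As an illustration, consider the PAG from Example 4.3 of Perković et al. (2015), with edges

$$i_1\circ\!\!\to x,\qquad i_2\circ\!\!\to x,\qquad x\to a\to y,\qquad w\to y,\qquad x\leftrightarrow w\leftrightarrow a. \tag{1}$$

It has no adjustment set, and the effect of $x$ on $y$ is not identified nonparametrically. It is amenable, however. Our result shows that in every linear model that it represents, the effect is a product of two regression coefficients.

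We assume throughout that there is no feedback and no selection bias. We do not characterize generic identifiability for a known graph. For MAGs and PAGs we show that ignoring a null set of covariance matrices makes no difference.

## 2 PRELIMINARIES

Sets of nodes are written in bold and graphs in calligraphic letters.

**Graphs.** An ADMG $\mathcal G$ on $\mathbf V$ has directed and bidirected edges and no directed cycle. Two nodes may be joined by edges of both kinds. We write $\mathrm{Pa}$, $\mathrm{Sib}$ and $\mathrm{An}$ for parents, bidirected neighbours and ancestors, and apply these to sets by taking unions. Each node is its own ancestor. The subgraph induced by $\mathbf S$ is $\mathcal G_{\mathbf S}$, and $\mathcal G-\mathbf X=\mathcal G_{\mathbf V\setminus\mathbf X}$. A *district* is a connected component of the bidirected part. Nodes are listed in a topological order. A path starting in $\mathbf X$ is *proper* if it does not return to $\mathbf X$.

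**Linear models.** A linear model on $\mathcal G$ is a pair $(B,\Omega)$ describing the equations $V=BV+\varepsilon$. Here $B_{ji}=0$ unless $i\to j$. The error covariance $\Omega$ is positive definite, and $\Omega_{ij}=0$ for $i\ne j$ unless $i\leftrightarrow j$. We put $Q=I-B$ and write $Q_j$ for its $j$th row, so that $\varepsilon_j=Q_jV$.

**Total effects.** Let $\mathbf X,\mathbf Y$ be disjoint and nonempty. The *response* to $x\in\mathbf X$ is the vector $u$ with

$$u_x=1,\qquad u_{x'}=0\ \ (x'\in\mathbf X\setminus\{x\}),\qquad Q_ju=0\ \ (j\notin\mathbf X).$$

We write $\tau_{yx}(B)=u_y$. This is the change in the mean of $V_y$ when $V_x$ is raised by one unit under an intervention on $\mathbf X$. It equals the sum, over proper directed paths from $x$ to $y$, of the products of the coefficients. The *total effect* of $\mathbf X$ on $\mathbf Y$ is $\tau=(\tau_{yx})_{y\in\mathbf Y,x\in\mathbf X}$.

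**Data.** We are given sets $\mathbf Z_0=\emptyset,\mathbf Z_1,\dots,\mathbf Z_K\subseteq\mathbf V$. In regime $k$, the equations of $\mathbf Z_k$ are replaced by independent standard normal variables, independent of $\varepsilon$. The *data* are the covariance matrices $\Sigma^0=\Sigma,\Sigma^1,\dots,\Sigma^K$ of $V$ in these regimes. For a node $c$, let $\mathbf Z^c$ be the union of those $\mathbf Z_k$ that do not contain $c$. For MAGs and PAGs we take $K=0$.

**Trees and closures.** A set $\mathbf S\ni c$ is a *$c$-tree* if $\mathcal G_{\mathbf S}$ has a single district and all of its nodes are ancestors of $c$ in $\mathcal G_{\mathbf S}$ (cf. Shpitser and Pearl, 2006). Unions of $c$-trees are $c$-trees, so there is a largest one disjoint from $\mathbf Z^c$. We call it the *closure* $\langle c\rangle$. It is found by starting from $\mathbf V\setminus\mathbf Z^c$ and alternately passing to the ancestors of $c$ and to the district of $c$ in the induced subgraph. For $K=0$ it is the reachable closure of Shpitser et al. (2018).

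**Hidden nodes.** A linear model on a DAG $\mathcal H$ with hidden nodes has one scalar equation per node, with independent errors of positive variance. Only $\mathbf V$ is observed. The *projection* of $\mathcal H$ is the following ADMG on $\mathbf V$. It has $a\to b$ if some directed path from $a$ to $b$ has only hidden interior nodes. It has $a\leftrightarrow b$ if some hidden node has such paths to both $a$ and $b$. Eliminating the hidden variables gives a model on the projection with the same data and the same total effects.

**MAGs and PAGs.** Two nodes $a,b$ of an ADMG are *linked* if both lie in $\mathbf C\cup\mathrm{Pa}(\mathbf C)$ for some district $\mathbf C$ of $\mathcal G_{\mathrm{An}(\{a,b\})}$. Equivalently, they are joined by an inducing path, that is, a path whose interior nodes are colliders in $\mathrm{An}(\{a,b\})$. The *MAG of $\mathcal G$* joins each linked pair, by $a\to b$ if $a\in\mathrm{An}(b)$ and by $a\leftrightarrow b$ if neither is an ancestor of the other. It has the same ancestor relations and m-separations as $\mathcal G$ (Richardson and Spirtes, 2002). A PAG $\mathcal P$ represents a Markov equivalence class $[\mathcal P]$ of MAGs.

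A model is *consistent* with a MAG $\mathcal M$ if it is a linear model on some ADMG whose MAG is $\mathcal M$. It is consistent with $\mathcal P$ if it is consistent with a member of $[\mathcal P]$. The models consistent with an ADMG, or with a DAG with hidden nodes, are the linear models on it.

**Visible edges and amenability.** An edge $x\to c$ of a MAG or PAG is *visible* if there is a path $z\,{*}\!\!\to q_1\leftrightarrow\dots\leftrightarrow q_n=x$, $n\geq1$, such that every $q_i$ is a parent of $c$ and $z$ is not adjacent to $c$. Here $*$ is any edge mark. A MAG or PAG is *amenable* relative to $(\mathbf X,\mathbf Y)$ if the first edge of each proper possibly directed path from $\mathbf X$ to $\mathbf Y$ is a visible edge out of $\mathbf X$. A path is possibly directed if none of its arrowheads points back towards its start.

We use three published results.

**(F1)** The covariance matrix of a linear model on an ADMG has zero partial correlation for each m-separation (Koster, 1999). A positive definite $\Sigma$ with this property for a MAG $\mathcal M$ is the covariance matrix of a linear model on $\mathcal M$, read as an ADMG (Richardson and Spirtes, 2002, Theorem 8.14).

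We denote the coefficient matrix of the latter model by $B^{\mathcal M}(\Sigma)$. No bidirected edge of $\mathcal M$ joins a node to one of its ancestors. Row $c$ of $B^{\mathcal M}(\Sigma)$ is therefore the least squares regression of $V_c$ on its parents in $\mathcal M$, and equally on $\mathrm{An}(c)\setminus\{c\}$.

**(F2)** Markov equivalent MAGs have the same unshielded colliders, and agree on the collider status of a node discriminated by the same path in both. Any two of them are connected by a sequence of Markov equivalent MAGs in which each step changes one edge mark (Zhang and Spirtes, 2005, Proposition 1 and Theorem 3).

**(F3)** A PAG is amenable if and only if every MAG in its class is amenable (Perković et al., 2015, Lemmas 5.2 and 5.5).

## 3 MAIN RESULTS

**Definition 3.1 (Identified effect).** The total effect, or one of its entries, is *identified* in $\mathcal G$ if it has the same value in any two models that are consistent with $\mathcal G$ and have the same data.

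All our counterexamples can be given Gaussian errors. The results therefore stay the same if full distributions replace covariance matrices and the error laws are unrestricted.

An invisible edge $x\to c$ in a MAG allows $x$ to be confounded with $c$ in a way that cannot be separated from causation. In a known graph, this role is played by a directed path from $x$ to $c$ inside $\langle c\rangle$.

**Definition 3.2 (Amenability for ADMGs and DAGs with hidden nodes).** An ADMG $\mathcal G$ is *amenable* relative to $(\mathbf X,\mathbf Y)$ if

$$\langle c\rangle\cap\mathbf X=\emptyset\quad\text{for every }c\in\mathrm{An}(\mathbf Y,\mathcal G-\mathbf X).$$

A DAG with hidden nodes is amenable if its projection is.

Equivalently, no proper directed path from $\mathbf X$ to $\mathbf Y$ starts with a segment $x\to\dots\to c$ contained in $\langle c\rangle$. The condition can be checked in polynomial time.

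**Theorem 3.3.** *Let $\mathcal G$ be an ADMG, a DAG with hidden nodes, a MAG or a PAG. The total effect of $\mathbf X$ on $\mathbf Y$ is identified in $\mathcal G$ if and only if $\mathcal G$ is amenable relative to $(\mathbf X,\mathbf Y)$. Moreover:*

*(a) If $\mathcal G$ is amenable, then $\tau=\varphi(\Sigma^0,\dots,\Sigma^K)$ for a rational map $\varphi$ that has no poles at positive definite arguments and can be evaluated with polynomially many operations. For a MAG, $\varphi(\Sigma)=\tau(B^{\mathcal G}(\Sigma))$. For a PAG, $\varphi(\Sigma)=\tau(B^{\mathcal M}(\Sigma))$ for any $\mathcal M\in[\mathcal G]$.*

*(b) If $\mathcal G$ is a MAG or PAG that is not amenable, there is an entry $\tau_{yx}$ with the following property. For almost every $\Sigma$ allowed by $\mathcal G$, it takes every real value among the consistent models with covariance matrix $\Sigma$.*

"Almost every" refers to Lebesgue measure on the parameters of a MAG in the class. For one treatment and one outcome, the set of effects compatible with a PAG and almost any $\Sigma$ is thus a single point or the whole real line.

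When a joint effect is not identified, some of its entries may still be. Each entry is a controlled direct effect: the effect of $x$ with the other treatments held fixed. Here a finer criterion is needed.

**Definition 3.4 (Reached nodes).** Let $\mathcal G$ be an ADMG, $x\in\mathbf X$, $c\notin\mathbf X$, and let $\mathbf S$ be a $c$-tree. The *funnel* $\mathbf F(e)$ of $e\in\mathbf S\setminus\mathbf X$ consists of the nodes $m\in\mathbf S$ such that every directed path from $m$ to $c$ in $\mathcal G_{\mathbf S}$ visits $e$ and contains no node of $\mathbf X$ before $e$.

The node $x$ is *reached*, and the other nodes of $\mathbf X$ are not. Proceeding in topological order, a node $e\notin\mathbf X$ is reached if

- (R1) $e\notin\mathbf S$ and $e$ has a reached parent, or
- (R2) $e\in\mathbf S$, and some reached node $p\notin\mathbf F(e)$ has a child in $\mathbf F(e)$, and $p$ or another child of $p$ lies in $\mathbf S\setminus\mathbf F(e)$.

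**Theorem 3.5.** *Let $\mathcal G$ be an ADMG, $x\in\mathbf X$ and $y\notin\mathbf X$. The entry $\tau_{yx}$ fails to be identified if and only if there are a node $c\in\mathrm{An}(y,\mathcal G-\mathbf X)$ and a $c$-tree $\mathbf S\subseteq\langle c\rangle$ for which $c$ is reached. Deciding whether $\tau_{yx}$ is identified is coNP-complete, even when $|\mathbf X|=2$ and $K=0$.*

**Corollary 3.6.** *In an ADMG, the coefficient of an edge $a\to c$ is identified if and only if $\langle c\rangle\setminus\{c\}$ contains neither $a$ nor a child of $a$.*

Hence all coefficients are identified exactly when all closures are singletons. For $K=0$ this is the theorem of Drton et al. (2011). For a graph with all possible edges, it is the pair condition of Hyttinen et al. (2012) restricted to the given causal order.

**Corollary 3.7.** *Let $\mathcal G$ be an ADMG, a MAG or a PAG. Suppose that the errors are centred Gaussian, that we have $n\geq|\mathbf V|$ independent observations per regime, and that $0<\alpha<1$. An almost surely bounded confidence set for $\tau$, with coverage at least $1-\alpha$ in all consistent models, exists if and only if $\mathcal G$ is amenable. For ADMGs this remains true if coverage is required only on a dense set of parameters.*

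## 4 EXAMPLES

**Example 4.1.** In the PAG (1), the only proper possibly directed path from $x$ to $y$ is $x\to a\to y$. Its first edge is visible because of $i_1$. By Theorem 3.3,

$$\tau_{yx}=\frac{\Sigma_{ax}}{\Sigma_{xx}}\,\beta_{ya\cdot w},$$

where $\beta_{ya\cdot w}$ is the coefficient of $V_a$ in the regression of $V_y$ on $V_a,V_w$. Nonparametric identification fails because $\{x,w,a\}$ and $\{w,a\}$ form a hedge in the sense of Shpitser and Pearl (2006).

**Example 4.2.** Take the ADMG with $x\to m\to a\to y\leftarrow w$, $m\leftrightarrow a$ and $x\leftrightarrow w\leftrightarrow a$. It has a hedge, and its parametrization is not injective, so neither the nonparametric criterion nor that of Drton et al. (2011) identifies the effect of $x$ on $y$. But $\langle a\rangle=\{m,a\}$ and all other closures are singletons, so the effect is identified. Adding $a\leftrightarrow y$ puts $x$ into $\langle y\rangle$ and destroys identification. An experiment on $w$ restores it, since then $\langle y\rangle=\{m,a,y\}$.

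**Example 4.3.** Suppose that $x\to y$ and that $x,y$ share a hidden parent. With $K=0$ we have $x\in\langle y\rangle$, however many instruments or proxies are added. Such variables can give generic identification, but never identification at all parameter values.

**Example 4.4.** Take $x\to s\to x'\to y$, $s\to y$ and $x'\leftrightarrow s\leftrightarrow y$, with $\mathbf X=\{x,x'\}$. The joint effect is not identified, since $x'\in\langle y\rangle$. The only tree that meets $\mathbf X$ and is rooted outside it is $\{s,x',y\}$. For this tree $s$ is not reached from $x$, and neither is $y$. Trees disjoint from $\mathbf X$ have $\mathbf F(c)=\mathbf S$, so their roots are never reached. Hence $\tau_{yx}$ is identified.

## 5 PROOF OF THEOREM 3.3

We state five lemmas, derive the theorem from them, and then prove them. The first three concern known graphs.

A *frame* for $\mathbf S$ is a matrix $R=LQ_{\mathbf S,\mathbf V}$ with $L$ unit lower triangular. Its rows recombine the structural equations of $\mathbf S$ and involve no other equations.

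**Lemma 5.1.** *Let $c$ be a node of an ADMG $\mathcal G$. A frame for $\mathbf V\setminus\mathbf Z^c$ can be computed from the data. From $\Sigma$ and a frame for $\mathbf S\ni c$, one can compute frames for $\mathrm{An}(c,\mathcal G_{\mathbf S})$ and for the district of $c$ in $\mathcal G_{\mathbf S}$. Every sequence of these computations is a rational function of the data without poles at positive definite arguments.*

Given a $c$-tree $\mathbf S$, a coefficient matrix $B$ on $\mathcal G$ is *balanced* if

$$\sum_{m\in\mathbf S}B_{mp}=\mathbb 1\{p\in\mathbf S\}\qquad\text{for all }p\ne c. \tag{2}$$

For example, give each node of $\mathbf S\setminus\{c\}$ one edge of weight 1 to a child in $\mathbf S$, and let all other coefficients be zero. We call these balanced matrices *simple*.

**Lemma 5.2.** *Let $c\in\mathrm{An}(y,\mathcal G-\mathbf X)$ and let $\mathbf S\subseteq\langle c\rangle$ be a $c$-tree. If some balanced $B$ has $\tau_{cx}(B)\neq0$, there are models on $\mathcal G$ with identical data in which $\tau_{yx}$ takes every real value.*

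**Lemma 5.3.** *If a DAG with hidden nodes is not amenable, the total effect is not identified in it.*

The last two lemmas concern MAGs.

**Lemma 5.4.** *If a MAG $\mathcal M$ is amenable, every model consistent with $\mathcal M$ satisfies $\tau(B)=\tau(B^{\mathcal M}(\Sigma))$.*

**Lemma 5.5.** *Let $x\to c$ be invisible in a MAG $\mathcal M$. Then $\mathrm{Pa}(x)\subseteq\mathrm{Pa}(c)$. Moreover, one can add bidirected edges to $\mathcal M$ to obtain an ADMG $\mathcal M^+$ whose MAG is $\mathcal M$ and in which $c$ is a sibling of every node of $\{x\}\cup\mathrm{Sib}(x,\mathcal M)$.*

**Proof of Theorem 3.3.** *ADMGs.* Suppose $\mathcal G$ is amenable, and put $\mathbf D=\mathrm{An}(\mathbf Y,\mathcal G-\mathbf X)$. For $c\in\mathbf D$, Lemma 5.1 yields a frame for $\langle c\rangle$. Let $r^c$ be its row $c$. Since $\langle c\rangle$ avoids $\mathbf X$, it lies in $\mathbf D$, and every response $u$ satisfies $r^cu=0$. The row $r^c$ has entry 1 at $c$, and its other nonzero entries are at earlier nodes of $\mathbf D\cup\mathbf X$. So the recursion

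$$u_c=-\sum_{p\in\mathbf D\cup\mathbf X,\ p\text{ before }c}r^c_p\,u_p\qquad(c\in\mathbf D)$$

computes $\tau$ from the data. This proves (a).

If $\mathcal G$ is not amenable, choose $c\in\mathbf D$ with $\mathbf X\cap\langle c\rangle\ne\emptyset$, and let $x$ be the last node of this intersection. Every simple matrix for $\langle c\rangle$ has $\tau_{cx}=1$, so Lemma 5.2 applies.

*DAGs with hidden nodes.* Sufficiency and (a) follow by projection. Necessity is Lemma 5.3.

*Amenable MAGs and PAGs.* For MAGs, use Lemma 5.4. Let $\mathcal P$ be an amenable PAG. By (F3) all its members are amenable. In view of Lemma 5.4, it suffices to show that $\tau(B^{\mathcal M}(\Sigma))$ is the same for all $\mathcal M\in[\mathcal P]$. By (F2) we need only compare members $\mathcal M,\mathcal M'$ that differ in one edge, say $a\to b$ in $\mathcal M$ and $a\leftrightarrow b$ in $\mathcal M'$.

This edge is invisible in $\mathcal M$. Otherwise, a path witnessing visibility, extended to $b$, would be an unshielded triple or a discriminating path for $a$ in both graphs. On it, $a$ would be a collider in $\mathcal M'$ only, contradicting (F2).

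Let $\mathcal M^+$ be the graph of Lemma 5.5 for $a\to b$. It contains every edge of $\mathcal M'$. The model on $\mathcal M'$ with covariance matrix $\Sigma$, given by (F1), is therefore a model on $\mathcal M^+$, and so is consistent with $\mathcal M$. Applying Lemma 5.4 to it gives $\tau(B^{\mathcal M'}(\Sigma))=\tau(B^{\mathcal M}(\Sigma))$. One member of $[\mathcal P]$ can be constructed in polynomial time (Zhang, 2008a, Theorem 2), which completes (a).

*MAGs and PAGs that are not amenable.* By (F3) it suffices to treat a MAG $\mathcal M$. Take a proper directed path $x\to c\to\dots\to y$ whose first edge is invisible; possibly $c=y$. Let $\Sigma$ be allowed by $\mathcal M$, and let $(B,\Omega)$ be its model on $\mathcal M$. For real $t$, change only the equation of $c$:

$$B^t_c=B_c+tQ_x,\qquad \varepsilon^t_c=\varepsilon_c-t\varepsilon_x .$$

This leaves $V$, and hence $\Sigma$, unchanged. By Lemma 5.5 the new model is a model on $\mathcal M^+$.

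The response to $x$ vanishes on $\mathrm{Pa}(x)$, so $Q_xu=1$ and

$$\tau_{yx}(B^t)=\tau_{yx}(B)+t\,\kappa(B),$$

where $\kappa(B)$ is the total weight of the directed paths from $c$ to $y$ in $\mathcal M-\mathbf X$. The polynomial $\kappa$ is not identically zero. This proves (b), and with it necessity. $\square$

The last step does not depend on allowing general error covariances. If $\Omega$ is strictly diagonally dominant and $t$ is small, the new error covariance is also strictly diagonally dominant. It is then generated by one independent hidden parent per bidirected edge.

### 5.1 PROOF OF LEMMA 5.1

The two reduction steps are linear versions of those of Tian and Pearl (2002); see also Tian (2005).

*Initial frame.* Put $\mathbf Z=\mathbf Z^c$ and $\mathbf S=\mathbf V\setminus\mathbf Z$. For $z\in\mathbf Z$, choose $k$ with $z\in\mathbf Z_k$ and $c\notin\mathbf Z_k$, and let column $z$ of a matrix $U$ be column $z$ of $\Sigma^k$. This column has entry 1 at $z$ and vanishes at earlier nodes. Since $\mathbf S\cap\mathbf Z_k=\emptyset$, it is annihilated by $Q_{\mathbf S,\mathbf V}$. Hence $U_{\mathbf Z\mathbf Z}$ is unit lower triangular and

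$$Q_{\mathbf S\mathbf S}^{-1}Q_{\mathbf S\mathbf Z}=-U_{\mathbf S\mathbf Z}U_{\mathbf Z\mathbf Z}^{-1}.$$

This determines the frame $Q_{\mathbf S\mathbf S}^{-1}Q_{\mathbf S,\mathbf V}$. Here and below, submatrices are taken before inverting.

*Ancestors.* For any frame $R$ for $\mathbf S$, we have $R_{\mathbf S\mathbf S}^{-1}R=Q_{\mathbf S\mathbf S}^{-1}Q_{\mathbf S,\mathbf V}$. Entry $(j,i)$ of $Q_{\mathbf S\mathbf S}^{-1}$ vanishes unless $i\in\mathrm{An}(j,\mathcal G_{\mathbf S})$. The rows indexed by $\mathrm{An}(c,\mathcal G_{\mathbf S})$ therefore form a frame for that set.

*Districts.* Let $R=LQ_{\mathbf S,\mathbf V}$. Factor

$$R\Sigma R^\top=L\Omega_{\mathbf S\mathbf S}L^\top=J\Psi J^\top,$$

with $J$ unit lower triangular and $\Psi$ positive diagonal. Then $L^{-1}J$ is the triangular factor of $\Omega_{\mathbf S\mathbf S}$. This factor is unique, and $\Omega_{\mathbf S\mathbf S}$ is block diagonal over the districts of $\mathcal G_{\mathbf S}$. So $L^{-1}J$ and its inverse are block diagonal as well. The rows of $J^{-1}R=(J^{-1}L)Q_{\mathbf S,\mathbf V}$ indexed by the district of $c$ thus form a frame for that district.

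*Poles.* For arbitrary positive definite inputs, set the entries of $U$ known to be 0 or 1 to those values. At every stage $R_{\mathbf S\mathbf S}$ is then unit lower triangular. So $R$ has full row rank, $R\Sigma R^\top$ is positive definite, and no denominator vanishes. $\square$

### 5.2 PROOF OF LEMMA 5.2

The use of a graph Laplacian is taken from Drton et al. (2011, Section 4).

Choose a directed path from $c$ to $y$ in $\mathcal G-\mathbf X$. Give its edges weight 1, and give weight 0 to all other edges leaving $c$ or its descendants. This affects neither (2) nor $\tau_{cx}(B)$. With $\mathbf W=\mathbf S\setminus\{c\}$, equation (2) says that

$$B_c=\sum_{j\in\mathbf W}Q_j. \tag{3}$$

Let $\Lambda$ be the Laplacian of the bidirected part of $\mathcal G_{\mathbf S}$, with row and column $c$ deleted. It is positive definite because that graph is connected. Its $j$th row sums to $\mathbb 1\{j\leftrightarrow c\}$.

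Let $\varepsilon_{\mathbf W}$ be Gaussian with covariance $\Lambda$. Let $\xi$ and the errors outside $\mathbf S$ be standard normal, independent of each other and of $\varepsilon_{\mathbf W}$. For real $t$, replace $B_c$ by $tB_c$ and put

$$\varepsilon_c=\xi-t\sum_{j\in\mathbf W}\varepsilon_j .$$

Then $\mathrm{Cov}(\varepsilon_c,\varepsilon_j)=-t\,\mathbb 1\{j\leftrightarrow c\}$ for $j\in\mathbf W$, and the error covariance is positive definite. So this is a model on $\mathcal G$.

If $c\in\mathbf Z_k$, regime $k$ does not involve $t$. If $c\notin\mathbf Z_k$, then $\mathbf Z_k\cap\mathbf S=\emptyset$, so the equations of $\mathbf W$ are in force and (3) gives $V_c=\xi$. Hence the data do not depend on $t$. But $\tau_{yx}$ is affine in $t$, with slope $\tau_{cx}(B)\ne0$. $\square$

### 5.3 PROOF OF LEMMA 5.3

A scalar hidden variable constrains the covariances of its children, so the Laplacian need not be realizable. We use a flow instead.

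Let $\mathcal G$ be the projection of $\mathcal H$. Choose $y\in\mathbf Y$ and $c\in\mathrm{An}(y,\mathcal G-\mathbf X)$ such that $\langle c\rangle$ meets $\mathbf X$, and let $x$ be the last node of $\langle c\rangle\cap\mathbf X$. Let $\mathbf S$ consist of $\langle c\rangle$ and all hidden nodes that have a directed path to $\langle c\rangle$ with hidden interior. Put $\mathbf W=\mathbf S\setminus\{c\}$. Every node of $\mathbf W$ has a child in $\mathbf S$ and is an ancestor of $c$.

Consider the edges of $\mathcal H_{\mathbf S}$ whose tail is hidden. Ignoring directions, they connect $\mathbf S$, because $\langle c\rangle$ is a single district of $\mathcal G_{\langle c\rangle}$. Send one unit from each node of $\mathbf W$ to $c$ along these edges, counting an edge negatively when it is traversed backwards. Let $f_{pm}$ be the total flow on $p\to m$, and define

$$r_p=\sum_m f_{pm},\qquad d_p=r_p-\sum_q f_{qp}\qquad(p\in\mathbf W).$$

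Then $d_p=1$ for all $p$, and $r_p=0$ for observed $p$. Perturb $f$ slightly so that $r_p\neq0$ for each hidden $p\in\mathbf W$, while all $d_p$ stay positive.

For hidden $p\in\mathbf W$, set $B_{mp}=f_{pm}/r_p$. For observed $p\in\mathbf W$, give weight 1 to one edge from $p$ into $\mathbf S$. Give weight 1 to the edges of one directed path from $c$ to $y$ that avoids $\mathbf X$, and weight 0 to all remaining edges. Take independent Gaussian errors, of variance $d_p$ for $p\in\mathbf W$ and variance 1 outside $\mathbf S$.

The weights leaving each node of $\mathbf W$ sum to 1. Hence $U:=B_cV=\sum_{p\in\mathbf W}\varepsilon_p$. The covariances $\gamma_p=\mathrm{Cov}(U,V_p)$, $p\in\mathbf W$, solve the triangular system

$$\gamma_p=\sum_qB_{pq}\gamma_q+d_p .$$

So does $r$, since $\sum_qB_{pq}r_q=\sum_qf_{qp}$. Thus $\gamma=r$, and $U$ is uncorrelated with every observed node of $\mathbf W$.

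For small $t$, let $V_c=tU+\varepsilon_c$ with $\mathrm{Var}(\varepsilon_c)=1-t^2\mathrm{Var}(U)>0$. A regime that does not intervene on $c$ does not intervene on $\mathbf S$. In such a regime $V_c$ is standard normal and independent of its observed non-descendants. So the data do not depend on $t$. No path of nonzero weight from $x$ returns to $\mathbf X$, and therefore $\tau_{yx}=t$. $\square$

### 5.4 PROOF OF LEMMA 5.4

Let $(B,\Omega)$ be a model on an ADMG $\mathcal G$ with MAG $\mathcal M$. Put $\mathbf D=\mathrm{An}(\mathbf Y,\mathcal M-\mathbf X)$. Fix $c\in\mathbf D$, and let $\mathbf C$ be the district of $c$ in $\mathcal G_{\mathrm{An}(c)}$.

We first show that $\mathbf C\cap\mathbf X=\emptyset$; this is essentially Lemma 9 of Zhang (2008b). Suppose $x\in\mathbf C\cap\mathbf X$. Then $x$ is linked to $c$, so $x\to c$ is in $\mathcal M$. By amenability this edge is visible, through some path $z\,{*}\!\!\to q_1\leftrightarrow\dots\leftrightarrow q_n=x$.

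Each edge of this path corresponds to an inducing path of $\mathcal G$ inside $\mathrm{An}(\{z,c\})$. The inducing path has an arrowhead at each endpoint where the edge has one. Indeed, an inducing path that leaves an endpoint by a directed edge makes it an ancestor of the other endpoint. Hence $c,q_n,\dots,q_1$ lie in one district of $\mathcal G_{\mathrm{An}(\{z,c\})}$, and $z$ is a member or a parent of that district. So $z$ and $c$ are linked, which contradicts their non-adjacency.

Now let $\eta=V_c-B^{\mathcal M}_c(\Sigma)V$. This is the residual of $V_c$ after regression on its proper ancestors. Those variables span the same space as their errors, and $V_c-\varepsilon_c$ lies in that space. So $\eta$ is also the residual of $\varepsilon_c$ after regression on the errors of the proper ancestors of $c$. By the zero pattern of $\Omega$, it is a linear combination of $\varepsilon_{\mathbf C}$.

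Since $\Sigma$ is nonsingular, row $c$ of $I-B^{\mathcal M}(\Sigma)$ is a linear combination of the rows $Q_j$, $j\in\mathbf C$. As $\mathbf C$ avoids $\mathbf X$, every response $u$ of the true model satisfies $u_c=B_c^{\mathcal M}(\Sigma)u$. This holds for all $c\in\mathbf D$, and $\mathrm{Pa}(\mathbf D,\mathcal M)\subseteq\mathbf D\cup\mathbf X$. By induction, the responses of $B$ and $B^{\mathcal M}(\Sigma)$ agree on $\mathbf D$. $\square$

### 5.5 PROOF OF LEMMA 5.5

This is a strengthening of Lemma 10 of Zhang (2008b). Let $\mathbf N$ be the district of $x$ in $\mathcal M_{\mathrm{Pa}(c)}$.

Suppose $z\notin\mathbf N$ has an edge into some $s\in\mathbf N$. Then $z\ne c$, because $\mathcal M$ is ancestral. Since $x\to c$ is invisible, $z$ is adjacent to $c$. If $z\to s$, then $z$ is an ancestor of $c$, so $z\to c$. If $z\leftrightarrow s$, then $c\to z$ would violate ancestrality and $z\to c$ would put $z$ in $\mathbf N$, so $z\leftrightarrow c$. Therefore

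$$\mathbf N\cup\mathrm{Pa}(\mathbf N)\subseteq\mathrm{Pa}(c),\qquad \mathrm{Sib}(\mathbf N)\subseteq\mathbf N\cup\mathrm{Sib}(c). \tag{4}$$

Form $\mathcal M^+$ by adding $s\leftrightarrow c$ for all $s\in\mathbf N$. By (4) it has the required siblings. Ancestor relations are unchanged, so it remains to compare linked pairs.

Let $\mathbf A$ be a set closed under taking ancestors. If $c\notin\mathbf A$, the two induced subgraphs coincide. Otherwise $\mathbf N\subseteq\mathbf A$; let $\mathbf C$ be the district of $c$ in $\mathcal M_{\mathbf A}$. If $\mathbf N\subseteq\mathbf C$, no district changes. If not, (4) shows that $\mathbf N$ is itself a district of $\mathcal M_{\mathbf A}$, and the new edges merge it with $\mathbf C$. But $\mathbf N\cup\mathrm{Pa}(\mathbf N)$ is already contained in $\mathbf C\cup\mathrm{Pa}(\mathbf C)$. So the same pairs are linked in both graphs. $\square$

## 6 PROOFS OF THEOREM 3.5 AND THE COROLLARIES

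Funnels avoid $\mathbf X$, and $\mathbf F(e)$ consists of ancestors of $e$. They also satisfy the following recursion:

$$\text{a node }m\in\mathbf S\setminus\{e\}\text{ is in }\mathbf F(e)\iff m\notin\mathbf X\cup\{c\}\text{ and all its children in }\mathbf S\text{ are in }\mathbf F(e). \tag{5}$$

### 6.1 A REACHED ROOT PREVENTS IDENTIFICATION

Fix $c$ and $\mathbf S$. The balanced matrices form a nonempty affine space, on which each entry $u_e$ of the response to $x$ is a polynomial. We show by induction that $u_e\not\equiv0$ for every reached $e$. Lemma 5.2 then gives the claim.

We have $u_x=1$. In case (R1), the coefficients of the edges into $e$ are not constrained by (2), and some parent has a nonzero polynomial. So $u_e\not\equiv0$.

In case (R2), let $p$ be as in the definition, with child $m_1\in\mathbf F(e)$. Suppose first that $p$ also has a child $m_2\in\mathbf S\setminus\mathbf F(e)$. Let $h_m$ be the total weight of the directed paths from $m$ to $e$ that contain no node of $\mathbf X$. Moving weight $\delta$ from $p\to m_2$ to $p\to m_1$ preserves (2), and changes $u_e$ by

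$$\delta\,u_p\,(h_{m_1}-h_{m_2}).$$

Some directed path from $m_2$ to $c$ in $\mathcal G_{\mathbf S}$ misses $e$ or meets $\mathbf X$ before $e$. A simple matrix that follows this path has $h_{m_2}=0$ and $h_{m_1}=1$. So both polynomial factors are nonzero, and $u_e\not\equiv0$.

Otherwise $p\in\mathbf S\setminus\mathbf F(e)$, and all its children in $\mathbf S$ are in $\mathbf F(e)$. By (5), $p\in\mathbf X$, so $p=x$. Every simple matrix then gives $u_e=1$. $\square$

### 6.2 FAILURE OF IDENTIFICATION YIELDS A REACHED ROOT

Let $(B,\Omega)$ and $(B',\Omega')$ have the same data. Let $u,u'$ be their responses to $x$, and suppose $u_y\ne u'_y$. Let $c$ be the first node of $\mathrm{An}(y,\mathcal G-\mathbf X)$ at which they differ. They agree on $\mathrm{Pa}(c)$, so

$$Q'_cu=u_c-u'_c\neq0. \tag{6}$$

Write $Q'=\Gamma Q$, where $\Gamma$ is unit lower triangular. Call $\mathbf S$ *stable* if $\Gamma_{jm}=0$ for all $j\in\mathbf S$ and $m\notin\mathbf S$. Equivalently, the two models have a common frame for $\mathbf S$. By Lemma 5.1, $\mathbf V\setminus\mathbf Z^c$ is stable. Let $\mathbf S$ be a minimal stable subset of it that contains $c$. By the same lemma, $\mathbf S$ is a $c$-tree, so $\mathbf S\subseteq\langle c\rangle$. We show that $c$ is reached.

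*An identity.* Suppose that $e\in\mathbf S\setminus\mathbf X$ is not reached, while every earlier node $p$ with $u_p\ne0$ is reached. Put $\mathbf F=\mathbf F(e)$ and

$$\mathbf P=(\mathbf F\setminus\{e\})\cup\{p\notin\mathbf F: u_p\neq0\text{ and }p\text{ has a child in }\mathbf F\}.$$

No node of $\mathbf P$ lies in $\mathbf S\setminus\mathbf F$ or has a child there. For the first part of $\mathbf P$ this follows from (5), and for the second from the failure of (R2).

For $j\in\mathbf S$, we have $Q'_j=\sum_{m\in\mathbf S}\Gamma_{jm}Q_m$. Let $r=\sum_{m\in\mathbf F}\Gamma_{jm}Q_m$. Then

- $r_p=Q'_{jp}$ for $p\in\mathbf P$,
- $r_e=\Gamma_{je}$, and
- $r_pu_p=0$ for all other $p$.

Since $\mathbf F$ avoids $\mathbf X$, we have $ru=0$. Thus

$$\Gamma_{je}u_e+\sum_{p\in\mathbf P}Q'_{jp}u_p=0. \tag{7}$$

*Nodes before $c$.* We claim that every node $e$ before $c$ with $u_e\neq0$ is reached. Take a first counterexample. It is not in $\mathbf X$, and by (R1) it lies in $\mathbf S$, so (7) applies.

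For $j\in\mathbf S\setminus\mathbf F$ we have $Q'_{jp}=0$ for all $p\in\mathbf P$. Hence (7) gives $\Gamma_{je}=0$. For $p\in\mathbf F\setminus\{e\}$, the equation $r_p=0$ reads $\Gamma_{jp}=\sum_{m\in\mathbf F}\Gamma_{jm}B_{mp}$. Backward induction gives $\Gamma_{jp}=0$ for all $p\in\mathbf F$. So $\mathbf S\setminus\mathbf F$ is a smaller stable set containing $c$, a contradiction.

*The root.* If $c$ is not reached, apply (7) with $e=j=c$. We have $\Gamma_{cc}=1$, and $\mathbf P$ contains every parent $p$ of $c$ with $u_p\ne0$. So (7) says $Q'_cu=0$, contradicting (6). $\square$

### 6.3 COMPLEXITY

Given $c$ and $\mathbf S$, the reached nodes can be computed in polynomial time using (5). So identification is in coNP.

For hardness, take a CNF formula with variables $1,\dots,n$ and nonempty clauses $1,\dots,m$. Put $q_0=x$, $g_0=x'$, $g_m=y$ and $\mathbf X=\{x,x'\}$. Build an ADMG with the following edges:

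- for each of the two literals $\ell$ of variable $i$, the edges $q_{i-1}\to r_\ell\to v_\ell\to q_i$, $v_\ell\to y$ and $v_\ell\leftrightarrow y$;
- for each literal $\ell$ in clause $j$, the edges $o_{j\ell}\to v_\ell$ and $g_{j-1}\leftrightarrow o_{j\ell}\leftrightarrow g_j$;
- the edges $g_j\to y$ for $0\le j<m$, together with $q_n\to x'$ and $q_n\to y$.

We show that $\tau_{yx}$ fails to be identified exactly when the formula is satisfiable.

Given a satisfying assignment, let $\mathbf S$ consist of all $g_j$ and of the nodes $v_\ell,o_{j\ell}$ with $\ell$ true. This is a $y$-tree. By (R1), applied along the false literals, $q_n$ is reached. It has the child $y\in\mathbf F(y)$ and the child $x'\in\mathbf S\setminus\mathbf F(y)$. So $y$ is reached.

Conversely, suppose the root $c$ of some tree $\mathbf S$ is reached. Then $\mathbf F(c)\neq\mathbf S$, so $\mathbf S$ meets $\mathbf X$. All trees rooted at nodes outside $\mathbf X\cup\{y\}$ are singletons. The nodes $q_i$ and $r_\ell$ have no siblings. Hence $c=y$, $x'\in\mathbf S$, and no $q_i$ or $r_\ell$ is in $\mathbf S$. It follows that $\mathbf S\setminus\mathbf F(y)=\{x'\}$, so (R2) forces $q_n$ to be reached.

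No $o_{j\ell}$ is reached, as these nodes have no parents. Nor is any $v_\ell\in\mathbf S$: its funnel has only one outside parent that could be reached, namely $r_\ell$, and $r_\ell$ has no other child. Since $q_n$ is reached, every variable therefore has a literal $\ell$ with $v_\ell\notin\mathbf S$. Make such a literal false for each variable. Then $v_\ell\in\mathbf S$ implies that $\ell$ is true.

A bidirected path in $\mathbf S$ from $x'$ to $y$ uses some $o_{j\ell}$ for every clause $j$. Its only child $v_\ell$ must also be in $\mathbf S$. So every clause is satisfied. This completes the proof of Theorem 3.5. $\square$

### 6.4 THE COROLLARIES

**Proof of Corollary 3.6.** Apply Theorem 3.5 with $\mathbf X=\mathrm{Pa}(c)$, $x=a$ and $y=c$, so that $\tau_{yx}=B_{ca}$. For every $c$-tree $\mathbf S$ we have $\mathbf F(c)=\{c\}$, and $a$ is the only reached parent of $c$. So $c$ is reached exactly when $a$ or one of its children lies in $\mathbf S\setminus\{c\}$. It suffices to check this for $\mathbf S=\langle c\rangle$. $\square$

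**Proof of Corollary 3.7.** Suppose $\mathcal G$ is amenable. The law of the eigenvalues of $(\Sigma^k)^{-1}\hat\Sigma^k$ does not depend on $\Sigma^k$, where $\hat\Sigma^k$ is the sample second moment matrix. Restricting these eigenvalues to a suitable interval $[\delta,1/\delta]$ gives a compact confidence region of positive definite matrices. Its image under the continuous map $\varphi$ is bounded.

For the converse we use the argument of Gleser and Hwang (1987) and Dufour (1997). Lemma 5.2, or Theorem 3.3(b), gives models $\theta_1,\theta_2,\dots$ with a common sample law $P$ and with $|\tau_{yx}(\theta_t)|\to\infty$. A valid confidence set contains each $\tau(\theta_t)$ with $P$-probability at least $1-\alpha$. With at least that probability it contains infinitely many of them, and is then unbounded.

If coverage holds only on a dense set, replace $\theta_t$ by a model in that set whose effect is within 1 of $\tau(\theta_t)$ and whose sample law is within $2^{-t}$ of $P$ in total variation. The same conclusion follows. Nondegenerate Gaussian laws are mutually absolutely continuous, so the confidence set is unbounded with positive probability in every model. $\square$

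## 7 DISCUSSION

For covariate adjustment, amenability is only the first of several conditions. In linear models it is the whole criterion. For a PAG this leads to a simple procedure: check amenability, pick any member of the class, regress each node on its parents, and sum over the proper directed paths. If the check fails, then for almost every covariance matrix some entry of the effect cannot even be bounded.

For known graphs, the criterion separates two kinds of identification formulas. An effect in an amenable graph has a formula without singularities. Any other effect that is identified generically, for instance by an instrument or a half-trek argument, suffers from weak identification. By Corollary 3.7, assuming that all edge coefficients are nonzero does not remove this problem.

Several questions remain. We have characterized single entries only for ADMGs, and have allowed experiments only when the graph is known. Feedback and selection bias would need new arguments. Finally, assuming non-Gaussian errors excludes our counterexamples and can identify more effects (Tramontano et al., 2024).
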